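\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\LT}{\widetilde L}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Standardized Laplacian spectra: A test vector disproves\\ the polygon conjecture for all $n\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Denote by $\Lambda_n$ the eigenvalue region of the standardized Laplacian matrices of order $n$, and by $S_n$ the polygon that Agaev and Chebotarev conjectured to equal it. Chebotarev has shown that $S_n\subsetneq\Lambda_n$ for all $n\ge5$ and, more strongly, that each nonhorizontal edge of $S_n$ avoiding $0$ and $1$ meets the interior of $\Lambda_n$. We give a short proof that treats all these edges at once and needs no eigenvalue perturbation theory. It exhibits a single vector, a combination of four Fourier modes, that serves as an eigenvector for every number in a small disk centered on the edge. We also recover the second-order coefficients of the original weighted families.
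\end{abstract}

\section{Introduction}

Karpelevi\v{c} \cite{Kar} determined which complex numbers are eigenvalues of stochastic matrices of a given order. The same question can be asked for the Laplacians of digraphs with bounded arc weights.

Let $\cL_n$ be the set of \emph{standardized Laplacian matrices}, that is, of real $n\times n$ matrices whose rows sum to zero and whose off-diagonal entries lie in $[-\frac1n,0]$. Let $\Lambda_n$ be the union of their spectra. Agaev and Chebotarev \cite{AC} found a polygon $S_n\subseteq\Lambda_n$, conjectured that $S_n=\Lambda_n$, and confirmed this for $n\le3$. Their Theorems~5 and~6 also place the four edges of $S_n$ at $0$ and $1$ on $\partial\Lambda_n$.

Chebotarev \cite[Theorem~9]{Ch1} disproved the conjecture for every $n\ge5$. He further showed that all the remaining edges, apart from the two horizontal ones for even $n$, meet the interior of $\Lambda_n$ \cite[Corollary~16, Remark~9]{Ch1}. In a sequel \cite[Theorem~7, Section~7]{Ch2}, he located an explicit part of each such edge that is interior to $\Lambda_n$. As reported in those papers, Liu \cite{Liu} and Marshall \cite{Mar} have computer-assisted proofs that $\Lambda_4=S_4$, and Liu has shown that $\Lambda_n$ is nonconvex for $n\ge5$.

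The proofs in \cite{Ch1,Ch2} follow an eigenvalue of a perturbed circulant to second order, using a Schur complement, the implicit function theorem, and a sum over all Fourier harmonics. The eigenvalue has to be simple. For a general edge, this is deduced from an arithmetic argument and a theorem on the position of $S_d$ inside $S_n$ for $d\mid n$ \cite[Lemma~12, Proposition~19]{Ch1}. Complementation of digraphs then supplies the edges in the right half of $S_n$, and the star-shapedness of $\Lambda_n$ supplies the interior points.

Our proof uses none of these steps. We fix the eigenvector and solve for the matrix, with two real unknowns in each row. The matrix is admissible as soon as the vector satisfies one strict inequality per row (Section~\ref{s:crit}). Strict inequalities tolerate small errors, so an explicit vector with four Fourier modes suffices, and it produces a whole disk of eigenvalues (Section~\ref{s:main}). The proof is self-contained and ends with Theorem~\ref{t:main}. Section~\ref{s:coef} is a supplement, in which we rederive the expansions in \cite[Theorems~9 and~15]{Ch1}.

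The results themselves are Chebotarev's, and so are several ingredients: the circulants, the choice of the first harmonic, and the threshold $\tau_m^*$ with the calculation behind it (Lemma~\ref{l:sign}; cf.\ the proof of \cite[Theorem~7]{Ch2}). Reading the eigenvector equation row by row goes back to Dmitriev and Dynkin \cite{DD}. It appears for $\cL_n$ in \cite[Proposition~3]{Ch1}, though it is not used there to construct the counterexamples. Our contribution is the criterion of Lemma~\ref{l:crit} and the vector~\eqref{e:v} that satisfies it.

\section{The polygon $S_n$ and the circulants on its edges}\label{s:poly}

Throughout, $n\ge5$, indices are taken modulo $n$, $\theta=\pi/n$, and $\mu=e^{-2i\theta}$. Put
\begin{equation}\label{e:g}
g_s=\frac{1-\mu^s}{n}=\frac{2i}{n}\,e^{-is\theta}\sin s\theta,\qquad
\lambda_k=g_1+\dots+g_k,
\end{equation}
and $S_n=\conv\{\lambda_k,\bar\lambda_k:0\le k\le n-1\}$. The arguments $\frac\pi2-s\theta$ of $g_1,\dots,g_{n-1}$ decrease within $(-\frac\pi2,\frac\pi2)$. Hence the chain $0=\lambda_0,\lambda_1,\dots,\lambda_{n-1}=1$ is concave, lies above the real axis except at its ends, and is the upper boundary of $S_n$. The edge $[\lambda_m,\lambda_{m+1}]$ avoids $0$ and $1$ when $1\le m\le n-3$, and it is horizontal when $2(m+1)=n$.

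Let $(Qv)_k=v_{k+1}$ and $f_j=(\mu^{jk})_{k=1}^n$, so that $Qf_j=\mu^jf_j$. The matrix $\frac1n\sum_{s=1}^k(I-Q^s)\in\cL_n$ and its transpose have the eigenvalues $\lambda_k$ and $\bar\lambda_k$ at $f_1$. Convex combinations give $S_n\subseteq\Lambda_n$, as in \cite{AC}.

Now fix $1\le m\le n-3$ and $0<\tau<1$, and put
\[
p=m+1,\qquad \lambda=\lambda_m+\tau g_p,\qquad
B=\frac1n(I-Q^p),\qquad C=\frac1n\sum_{s=1}^m(I-Q^s)+\tau B .
\]
The point $\lambda$ lies on the edge $[\lambda_m,\lambda_{m+1}]$, and
\begin{equation}\label{e:pos}
\im\lambda>0,\qquad \im(\lambda/g_p)>0;
\end{equation}
the second inequality holds because $\arg(g_s/g_p)=(p-s)\theta\in(0,\pi)$ for $1\le s\le m$. Write $Bf_j=b_jf_j$ and $Cf_j=\kappa_jf_j$. Then
\begin{equation}\label{e:eig}
b_0=\kappa_0=0,\qquad b_1=g_p,\qquad \kappa_1=\lambda,\qquad \kappa_{-1}=\bar\lambda .
\end{equation}

\section{An eigenvector criterion for interior points}\label{s:crit}

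\begin{lemma}\label{l:crit}
Suppose that there are vectors $v\in\C^n$ arbitrarily close to $f_1$ for which all the numbers
\[
r_k=\frac{(Cv-\lambda v)_k}{(Bv)_k},\qquad k=1,\dots,n,
\]
have positive imaginary parts. Then $\lambda$ is an interior point of $\Lambda_n$.
\end{lemma}

\begin{proof}
For $v$ near $f_1$, the ratio $a_k=(Cv)_k/(Bv)_k$ is near $\lambda/g_p$, so $\im a_k>0$ by \eqref{e:pos}. Thus $(Cv)_k$ and $(Bv)_k$ form a basis of $\C$ over $\R$, and for each $z\in\C$ there are unique real $x_k,y_k$ with
\begin{equation}\label{e:row}
zv_k=(1-x_k)(Cv)_k+y_k(Bv)_k .
\end{equation}
They depend continuously on $(v,z)$ and vanish at $(f_1,\lambda)$. By \eqref{e:row}, $z$ is an eigenvalue of $\diag(1-x_k)\,C+\diag(y_k)\,B$. This matrix belongs to $\cL_n$ if, for all $k$,
\begin{equation}\label{e:adm}
0<x_k<1,\qquad 0<(1-x_k)\tau+y_k<1 .
\end{equation}

Take $z=\lambda$. Dividing \eqref{e:row} by $(Bv)_k$ gives $r_k=x_ka_k-y_k$, so $x_k=\im r_k/\im a_k>0$ for the vectors in the hypothesis. The other three inequalities in \eqref{e:adm} hold once $v$ is close enough to $f_1$. Fix such a $v$. Being strict, the inequalities \eqref{e:adm} persist for all $z$ near $\lambda$.
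\end{proof}

\section{A vector with four modes: counterexamples for all $n\ge5$}\label{s:main}

The only calculation we need concerns the mode $f_2$. Following \cite{Ch2}, put
\[
\tau_m^*=\frac{\sin m\theta}{2\cos\theta\,\sin p\theta}
=\frac{\sin m\theta}{\sin m\theta+\sin(m+2)\theta}\in(0,1).
\]

\begin{lemma}\label{l:sign}
If $2p\ne n$, then $b_2\ne0$ and\, $\im\dfrac{\kappa_2-\lambda}{b_2}=\dfrac12(\tau_m^*-\tau)\tan p\theta$.
\end{lemma}

\begin{proof}
We have $b_2/b_1=1+\mu^p=2e^{-ip\theta}\cos p\theta\ne0$. Summing a geometric progression gives
\begin{equation}\label{e:kappa}
\kappa_j=\frac pn+b_j\Bigl(\tau-\frac1{1-\mu^j}\Bigr)\qquad(\mu^j\ne1).
\end{equation}
Hence, using the polar form in \eqref{e:g},
\begin{equation}\label{e:ratio}
\frac{\kappa_2-\kappa_1}{b_2}
=\frac1{1+\mu^p}\Bigl(\frac{\mu(1-\mu^m)}{1-\mu^2}+\tau\mu^p\Bigr)
=\frac1{2\cos p\theta}\Bigl(\frac{\sin m\theta}{\sin2\theta}\,e^{i\theta}+\tau e^{-ip\theta}\Bigr).
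\end{equation}
Now take imaginary parts.
\end{proof}

\begin{theorem}\label{t:main}
Let $n\ge5$ and $1\le m\le n-3$. The point $\lambda_m+\tau g_{m+1}$ is interior to $\Lambda_n$ if
\[
2(m+1)<n\ \text{ and }\ 0<\tau<\tau_m^*,\qquad\text{or}\qquad
2(m+1)>n\ \text{ and }\ \tau_m^*<\tau<1 .
\]
Consequently, each nonhorizontal edge of $S_n$ that avoids $0$ and $1$ meets the interior of $\Lambda_n$, and $\Lambda_n$ has points beyond the line of that edge. In particular, $S_n\subsetneq\Lambda_n$ for every $n\ge5$.
\end{theorem}

\begin{proof}
In both cases $(\tau_m^*-\tau)\tan p\theta>0$. By Lemma~\ref{l:sign}, $\kappa_2\ne\lambda$ and
\[
\rho=\frac{b_2}{\kappa_2-\lambda}\quad\text{satisfies}\quad\im\rho<0 .
\]
Since $\lambda$ is not real, we may define, for real $\varepsilon$,
\begin{equation}\label{e:v}
v=f_1+\varepsilon b_1\Bigl(\frac{f_2}{\kappa_2-\lambda}-\frac{f_0}{\lambda}\Bigr)
+\varepsilon^2\,\frac{b_1\bar\rho}{\lambda-\bar\lambda}\,f_{-1}.
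\end{equation}
Write $\zeta=\mu^k$. By \eqref{e:eig},
\[
(Cv-\lambda v)_k=b_1\zeta\,\bigl(\varepsilon(\zeta+\bar\zeta)-\varepsilon^2\bar\rho\,\bar\zeta^{\,2}\bigr),
\qquad
(Bv)_k=b_1\zeta\,\bigl(1+\varepsilon\rho\,\zeta+O(\varepsilon^2)\bigr).
\]
Their quotient is
\begin{equation}\label{e:r}
r_k=\varepsilon(\zeta+\bar\zeta)-\varepsilon^2\bigl(\rho\,\zeta^2+\bar\rho\,\bar\zeta^{\,2}\bigr)-\varepsilon^2\rho+O(\varepsilon^3).
\end{equation}
The first two terms are real. Therefore $\im r_k=-\varepsilon^2\im\rho+O(\varepsilon^3)>0$ for every $k$ and all small $\varepsilon\ne0$. Since $v\to f_1$ as $\varepsilon\to0$, Lemma~\ref{l:crit} shows that $\lambda$ is interior to $\Lambda_n$.

Both ranges of $\tau$ are nonempty, and the lower edges follow by complex conjugation. Finally, $m=1$ satisfies $2(m+1)<n$ for every $n\ge5$.
\end{proof}

\begin{rmk}
The vector \eqref{e:v} is found as follows. Adding $f_2$ to $f_1$ puts a term $\varepsilon\zeta$ into $r_k$. The constant vector $f_0$ supplies its conjugate and, being annihilated by $B$, leaves the denominator unchanged. Division then creates the useful term $-\varepsilon^2\rho$ and the oscillating term $-\varepsilon^2\rho\zeta^2$, whose conjugate is supplied by $f_{-1}$. The remaining eigenvalues of $C$ never enter, so it does not matter whether $\lambda$ is simple.
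\end{rmk}

\begin{rmk}
On a horizontal edge $b_2=0$, and the construction gives nothing. Whether these edges lie on $\partial\Lambda_n$ for even $n\ge6$ is an open question of \cite{Ch1}, which we do not address.
\end{rmk}

\section{Explicit chord weights}\label{s:coef}

Theorems~9 and~15 of \cite{Ch1} also give the rates at which particular families leave $S_n$. These rates are not needed above, but they too have short derivations. For $\omega\in[0,1]^n$ let
\[
\LT_m(\omega)=\frac1n\sum_{s=1}^m(I-Q^s)+\diag(\omega_k)\,B\in\cL_n,
\qquad
d_m(z)=|g_p|\,\im\frac{z-\lambda_m}{g_p}.
\]
Thus $\omega_k$ is the weight of the chord $k\to k+p$, and $d_m$ is the outward signed distance from the line through $\lambda_m$ and $\lambda_{m+1}$. The first family reduces to one scalar equation.

\begin{proposition}[two consecutive chords]\label{p:two}
The eigenvalue $\lambda(t)$ of $\LT_1(t,t,0,\dots,0)$ issuing from $\lambda_1$ satisfies
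\[
d_1(\lambda(t))=\frac{2(n-4)}{n^3}\,t^2\sin^22\theta+O(t^3).
\]
\end{proposition}

\begin{proof}
At $t=0$ the eigenvalues $(1-\mu^j)/n$ are distinct, so it is enough to exhibit one branch through $\lambda_1$. For the eigenvalue $(1-q)/n$, row $k$ of the eigenvector equation is $(q+\omega_k)v_k=v_{k+1}+\omega_kv_{k+2}$. Rows $2,\dots,n$ are solved by $v_k=q^{k-3}$ for $3\le k\le n+1$ and $v_2=(1+tq)/(q+t)$. Row~$1$ then becomes
\[
q^n(1+t/q)^2=1+2tq+t^2 .
\]
With $q=\mu e^w$, this follows from
\[
nw=\log(1+2tq+t^2)-2\log(1+t/q)=2t(q-q^{-1})+t^2(1-2q^2+q^{-2})+O(t^3),
\]
which has an analytic solution $w(t)$ with $w(0)=0$ by the implicit function theorem. Since $q-q^{-1}=-2i\sin2\theta+2w\cos2\theta+O(w^2)$, we get $w=-\frac{4i}n\,t\sin2\theta+O(t^2)$, and then $\re(q-q^{-1})=O(t^2)$. Hence $n\re w=t^2(1-\cos4\theta)+O(t^3)$, and
\[
n\,d_1(\lambda(t))=\re e^w-1=\re\Bigl(w+\frac{w^2}2\Bigr)+O(t^3)
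=\Bigl(\frac2n-\frac8{n^2}\Bigr)t^2\sin^22\theta+O(t^3).\qedhere
\]
\end{proof}

The next coefficient can be read off from \eqref{e:r}. Here we use the standard fact that a simple eigenvalue of an analytic matrix family, and a corresponding left eigenvector, can be continued analytically \cite[Chapter~II, \S1]{Kato}.

\begin{proposition}[cosine weights]\label{p:cos}
Let $m\ge1$, $2p<n$, and $\omega_k=1+\cos2k\theta$. Then $\lambda_m$ is a simple eigenvalue of $\LT_m(0)$, and the eigenvalue $\lambda(t)$ of $\LT_m(t\omega)$ issuing from it satisfies
\[
d_m(\lambda(t))=\frac{\sin\theta\,\sin2\theta\,\sin2p\theta}{2n\sin m\theta}\;t^2+O(t^3).
\]
\end{proposition}

\begin{proof}
For $\tau=0$ we have $C=\LT_m(0)$ and $|p-n\kappa_j|=|\varphi(j\theta)|$, where
\[
\varphi(x)=\frac{\sin px}{\sin x}=\sum_{s=0}^m\cos(m-2s)x .
\]
This even function decreases strictly on $[0,\frac\pi{2p}]$ to the value $1/\sin\frac\pi{2p}$, which bounds $|\varphi|$ on $[\frac\pi{2p},\frac\pi2]$. As $\theta<\frac\pi{2p}$, we get $\kappa_j\ne\kappa_1$ for $2\le|j|\le\frac n2$. Also $\kappa_0=0$ and $\kappa_{-1}=\bar\lambda_m$ differ from $\lambda_m$. Thus $\lambda_m$ is simple, and $\lambda(t)$ has a left eigenvector $u=\frac1nf_1^*+O(t)$.

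Take $\tau=t$ and $\varepsilon=-t/2$ in \eqref{e:v}. Expansion \eqref{e:r} is uniform as $\tau\to0$, since the denominators in \eqref{e:v} do not vanish at $\tau=0$. Row $k$ of $\LT_m(t\omega)$ is row $k$ of $C-\varepsilon(\zeta+\bar\zeta)B$, so \eqref{e:r} yields
\[
\bigl(\LT_m(t\omega)-\lambda I\bigr)v=-\tfrac14t^2b_1\bigl(\rho f_3+\bar\rho f_{-1}+\rho f_1\bigr)+O(t^3).
\]
Multiplying by $u$ gives $\lambda(t)-\lambda=-\frac14t^2g_p\rho+O(t^3)$, whence $d_m(\lambda(t))=-\frac14t^2|g_p|\im\rho+O(t^3)$. It remains to substitute $|g_p|=\frac2n\sin p\theta$ and, from \eqref{e:ratio}, $\rho=2e^{-i\theta}\cos p\theta\,\sin2\theta/\sin m\theta+O(t)$.
\end{proof}

\begin{rmk}[alternating weights]
Let $2p<n$ with $n$ and $m$ even, and let $\omega_k=\frac12(1+(-1)^k)$, $\tau=t/2$, and $h=1+n/2$. As observed in \cite{Ch1}, $\LT_m(t\omega)$ preserves the span of $f_1$ and $f_h$. Its eigenvalues there solve $(z-\lambda)(z-\kappa_h)=\tau^2b_1b_h$. Since $\mu^h=-\mu$ and $p$ is odd, \eqref{e:kappa} and \eqref{e:ratio} give $(\kappa_h-\lambda)/b_h=2/\rho$. Thus $\lambda(t)-\lambda=-\frac18t^2g_p\rho+O(t^3)$, and the coefficient is half of that in Proposition~\ref{p:cos}. This is the remaining assertion of \cite[Theorem~15]{Ch1}.
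\end{rmk}

\begin{thebibliography}{9}

\bibitem{AC}
R.~Agaev and P.~Chebotarev, On the spectra of nonsymmetric Laplacian matrices, \emph{Linear Algebra Appl.} 399 (2005), 157--168.

\bibitem{Ch1}
P.~Chebotarev, Digraph Laplacian spectra: The 2005 polygon conjecture fails for all orders above four, arXiv:2610.14100, 2026.

\bibitem{Ch2}
P.~Chebotarev, How the eigenvalue region of standardized Laplacians leaves the 2005 polygon, arXiv:2611.02249, 2026.

\bibitem{DD}
N.~Dmitriev and E.~Dynkin, Characteristic roots of stochastic matrices, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10 (1946), 167--184 (in Russian).

\bibitem{Kar}
F.\,I.~Karpelevi\v{c}, On the characteristic roots of matrices with nonnegative elements, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 15 (1951), 361--383 (in Russian).

\bibitem{Kato}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{Liu}
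D.\,Z.~Liu, Non-convexity of the eigenvalue region of standardized Laplacians and the case $n=4$ of the Agaev--Chebotarev conjecture, preprint, Zenodo, 2026, doi:10.5281/zenodo.23812972. Cited after \cite{Ch1,Ch2}.

\bibitem{Mar}
L.~Marshall, ai-math-results: AI-generated, computer-checked mathematical results, folder results/polygon-n4, Zenodo, 2026, doi:10.5281/zenodo.23761284. Cited after \cite{Ch1,Ch2}.

\end{thebibliography}

\end{document}
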